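# Exact edge and bound states of non-separable topological lattices with corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edge states of a two-dimensional topological lattice can be found analytically when a conserved momentum reduces the lattice to a chain, as shown for strips of arbitrary width in [Phys. Rev. B **97**, 195439 (2018)]. A sample that is finite in both directions has corners, and in general no such reduction exists. In this work, we solve the corner problem exactly for lattices with any number of orbitals, one bond between neighbouring cells and a mirror-symmetric dispersion. All edge and corner-bound states in the gaps, and the Green's function, follow from one scalar factorisation. Softened edges and point impurities can be included. We then prove that, for any nearest-neighbour lattice with a single chiral edge channel, four corner phases fix the in-gap spectrum of a rectangle of arbitrary size up to exponentially small errors, away from finitely many energies. For the Qi-Wu-Zhang Chern insulator we obtain the corner wave function and its phase explicitly, at every energy in the gap. This gives the complete in-gap spectrum of the fully open lattice, including a corner correction to the perimeter that we evaluate in closed form.

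## I. Introduction

A band with a non-zero Chern number [2] forces a sample to carry chiral states along its boundary. Topology counts these states, but it gives neither their wave functions nor their energies in a finite sample. For this, the Schrödinger equation has to be solved.

Hatsugai [3], and Hügel and Paredes [4], solved it for semi-infinite and commensurate lattices. Duncan, Öhberg and Valiente [1] obtained all the states of a periodic chain of arbitrary length, with an impurity at one end, and hence those of separable two-dimensional strips. Transfer matrices [5] and the generalised Bloch theorem of Alase, Cobanera, Ortiz and Viola [6] cover more orbitals and longer hopping. All of these treat boundaries in one direction. If a second direction is opened, it has to be absorbed into the unit cell, and the problem grows with the sample.

Exact states are known in the presence of corners when destructive interference makes a finite combination of Bloch waves satisfy the boundary conditions [7]. Iakoub, Levasseur and MacKenzie [8] recently characterised the states that arise by decoupling the outermost layer. A chiral mode turning a corner is in general not of this kind, because the corner excites a continuum of evanescent waves. Index theory counts corner states when the edges are gapped [9], and shows that chiral currents follow corners [10]. Corner scattering states have also been constructed for continuum Dirac models [11]. To our knowledge, neither the wave function nor the phase shift at the corner of a non-separable lattice Chern insulator has been obtained explicitly.

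In this work, we remove the separability assumption of Ref. [1] for states in the bulk gaps. In Sec. III we solve the corner exactly for a general class of lattices (Result 1). In Sec. IV we join four corners into a finite rectangle (Result 2). In Sec. V we work out the Qi-Wu-Zhang model (Result 3).

Several ideas come from other fields. Restricting a generating function to the zero set of its kernel is Malyshev's method for random walks in a quadrant [12]. Related methods solve scalar lattice diffraction by a right angle [13], and the continuum analogue of our problem is the diffraction of Kelvin waves at a bend [14]. Building eigenfunctions of a polygon from corner solutions is familiar from the Steklov problem [15].

## II. Hamiltonian of the system

We consider a square lattice of cells $r=(x,y)$. The vector $\psi(r)$ has one component per orbital, and

$$
(H\psi)(x,y)=h\psi(x,y)+T_1\psi(x+1,y)+T_1^\dagger\psi(x-1,y)+T_2\psi(x,y+1)+T_2^\dagger\psi(x,y-1),\tag{1}
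$$

with $h$ Hermitian. Boundaries are open, so $\psi=0$ outside the sample. We define

$$
K(z,w)=h+T_1z^{-1}+T_1^\dagger z+T_2w^{-1}+T_2^\dagger w-E,\qquad D=\det K.\tag{2}
$$

We call the model *single-link* if it has two properties:

1. The hopping matrices have rank one, $T_j=u_jv_j^\dagger$.
2. $D$ is invariant under $z\to1/z$ and, separately, under $w\to1/w$.

The first says that neighbouring cells are joined by one bond, as in any periodic nearest-neighbour chain. The second is the counterpart of the symmetry $\epsilon(k)=\epsilon(-k)$ used in Ref. [1]. It holds, for example, if both reflections are symmetries when combined with time reversal. We assume no commutation relation between $h$, $T_1$ and $T_2$.

By the first property, every minor of $K$ has degree at most one in each of $z,z^{-1},w,w^{-1}$. With $X=(z+z^{-1})/2$ and $Y=(w+w^{-1})/2$, the second then gives

$$
D=d_0+d_1X+d_2Y+d_3XY.\tag{3}
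$$

## III. Eigenstates at a corner

We take a single-link model on the quadrant $x,y\ge1$. As the analogue of the softened edge of Ref. [1], we allow real potentials $U_1v_1v_1^\dagger$ on the column $x=1$ and $U_2v_2v_2^\dagger$ on the row $y=1$. We solve $(H-E)\psi=\xi$, where $\xi$ has finite support and $E$ is any complex number outside the bulk spectrum. The eigenstates correspond to $\xi=0$.

### A. Reduction to a scalar equation

We call $\psi$ *admissible* if it grows more slowly than any exponential. Equivalently, the functions

$$
\Psi(z,w)=\sum_{x,y\ge1}\psi(x,y)z^{x-1}w^{y-1},\qquad F(z)=v_2^\dagger\Psi(z,0),\qquad G(w)=v_1^\dagger\Psi(0,w)\tag{4}
$$

are holomorphic for $|z|,|w|<1$. If $\Xi$ is the generating polynomial of $\xi$, the Schrödinger equation reads

$$
K\Psi=\Big(\frac{u_1}{z}-U_1v_1\Big)G+\Big(\frac{u_2}{w}-U_2v_2\Big)F+\Xi.\tag{5}
$$

Multiplying by $zw\operatorname{adj}K$, where $\operatorname{adj}$ is the adjugate, gives

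$$
p\,\Psi=\alpha G+\beta F+\zeta,\qquad p=zwD.\tag{6}
$$

The vectors $\alpha,\beta,\zeta$ are polynomials in $z$ and $w$. Indeed, $zw\operatorname{adj}K$ is a polynomial, and $(\operatorname{adj}K)u_j$ does not depend on the term of $K$ containing $u_jv_j^\dagger$.

Suppose that $d_0d_3\ne d_1d_2$. Then $D=0$ makes $Y$ a Möbius function of $X$. On the Riemann sphere of $X$, let $I_1=[-1,1]$, and let $I_2$ be the arc on which $Y\in[-1,1]$. These arcs are disjoint, because $E$ is outside the bulk spectrum.

The map $z\mapsto X$ is a biholomorphism from the unit disc onto the complement $\mathcal D_1$ of $I_1$. In the same way, the disc $|w|<1$ is identified with the complement $\mathcal D_2$ of $I_2$. Thus $F$ is a function on $\mathcal D_1$, $G$ is a function on $\mathcal D_2$, and *these two domains cover the sphere*. The zero set of $p$ in $|z|,|w|<1$ is the annulus $\Sigma=\mathcal D_1\cap\mathcal D_2$. Since it is the graph of a Möbius map, $p$ vanishes on it to first order.

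On $\Sigma$ the adjugate has rank at most one, so $\alpha$, $\beta$ and $\zeta$ are parallel. We call $E$ *regular* if $d_0d_3\neq d_1d_2$ and neither $\alpha$ nor $\beta$ vanishes identically on $\Sigma$. We may then write $\alpha=-R\beta$ and $\zeta=-S\beta$. The scalars $R$ and $S$ are ratios of known polynomials, so each has finitely many poles on $\Sigma$, and $R$ has finitely many zeros. Equation (6) implies

$$
F-RG=S\quad\text{on }\Sigma.\tag{7}
$$

Conversely, let $F$ and $G$ be holomorphic in their discs and satisfy Eq. (7). The right side of Eq. (6) then vanishes on $\Sigma$, so it defines a holomorphic $\Psi$ that obeys Eq. (5). Multiplying Eq. (5) by $z$ and letting $z\to0$ gives $v_1^\dagger\Psi(0,w)=G(w)$, and likewise for $F$. Hence Eq. (7) is equivalent to the full two-dimensional problem.

### B. Edge and bound states

Let $\tau$ be a Möbius function of $X$ with its zero on $I_2$ and its pole on $I_1$. Choose a smooth Jordan curve $\Gamma\subset\Sigma$ that runs once around $I_2$, anticlockwise in the $\tau$ plane. It should avoid the zeros and poles of $R$ and the poles of $S$. Let $n$ be the winding number of $R$ along $\Gamma$, and write

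$$
\mathcal C[\phi](\tau)=\frac1{2\pi i}\oint_\Gamma\frac{\phi(\tau')\,d\tau'}{\tau'-\tau}.
$$

We define

$$
\begin{aligned}
F_0&=\tau^n\exp\mathcal C[\ln(\tau^{-n}R)], & S_1&=\mathcal C[S/F_0] &&\text{inside }\Gamma,\\
G_0&=\exp\mathcal C[\ln(\tau^{-n}R)], & S_2&=\mathcal C[S/F_0] &&\text{outside }\Gamma.
\end{aligned}\tag{8}
$$

The jump of the Cauchy integral gives $F_0=RG_0$ and $S_1-S_2=S/F_0$ on $\Gamma$. These relations continue $F_0$ and $S_1$ meromorphically to $\mathcal D_1$, and $G_0$ and $S_2$ to $\mathcal D_2$.

Equation (7) now reads $F/F_0-S_1=G/G_0-S_2$. The left side is meromorphic on $\mathcal D_1$ and the right side on $\mathcal D_2$. Together they form a meromorphic function on the sphere, which is a rational function $\Phi(X)$. Therefore

$$
F=F_0\,(\Phi+S_1),\qquad G=G_0\,(\Phi+S_2).\tag{9}
$$

Any rational $\Phi$ gives a meromorphic solution of Eq. (7). For $F$ and $G$ to be holomorphic, the poles of $\Phi$ must have bounded order and lie among finitely many points, namely the zeros of $F_0,G_0$ and the poles of $S_1,S_2$. Finding $\Phi$ is thus a finite linear problem.

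Finally, $G$ is holomorphic near $I_1$, so Eq. (7) continues $F$ meromorphically across $|z|=1$. The same holds for $G$ across $|w|=1$. Their Taylor coefficients are bounded exactly when all poles on these circles are simple, and decay exponentially when there are none. By Eq. (5), $\psi$ is the convolution of these coefficients and $\xi$ with the exponentially decaying bulk Green's function. We have proved the following.

**Result 1.** *For a single-link model at a regular energy, the admissible solutions on the quadrant are exactly those given by Eqs. (6), (8) and (9), with $\Phi$ any rational function for which $F$ and $G$ have no poles in the open unit discs. A solution is bounded if and only if the poles on the unit circles are simple. It is normalisable if and only if there are none.*

For $\xi=0$ and real $E$, poles on the circles are edge modes entering or leaving the corner, and solutions without them are corner-bound states. For non-real $E$ and a point source, the unique normalisable solution is the Green's function of the quadrant.

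### C. The effect of an impurity

An impurity potential $\mathcal U$ on finitely many cells is included by setting $\xi=-\mathcal U\psi$. Equation (9) is linear in $\xi$ and $\Phi$, so the values of $\psi$ on those cells satisfy a finite linear system. Its bounded and normalisable solutions give the scattering and bound states with the impurity present.

## IV. Eigenstates of a finite rectangle

We now take $N\times M$ cells, with $L\le N,M\le C_0L$ for an arbitrary fixed $C_0$. In this section $T_1$ and $T_2$ are arbitrary. Each corner may carry a fixed impurity of finite support. Along each side, the outermost line of cells may carry a uniform potential or lack some of its orbitals. The last option accounts for sizes that are incommensurate with the unit cell.

Let $J$ be a compact interval in a bulk gap. We assume:

- **(A)** For every $E\in J$, each of the four half-planes has exactly one edge mode, which is non-degenerate and has non-zero velocity. The four modes circulate in the same sense.
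- **(B)** None of the four quadrants has a normalisable eigenstate with energy in $J$.

We label the sides $j=1,\dots,4$ in the order of circulation. The mode $e_j$ is chosen smooth in $E$ and normalised to unit current. Its momentum $k_j$ is measured along its direction of motion, so $dk_j/dE>0$. Below, $C$ and $\gamma$ are positive constants independent of $E\in J$ and $L$, and $\gamma$ may decrease from line to line.

### A. Form of the states

Let $H_+$ be the Hamiltonian of the half-plane $y\ge1$, with edge mode $e$, and let $H_+(k)$ be its restriction to momentum $k$. By (A) and analytic perturbation theory, $(H_+(k)-E)^{-1}$ is meromorphic in a strip $|\operatorname{Im}k|\le\gamma_0$. Its only pole is simple, and the residue is the projector on the edge mode divided by the velocity.

On the lines $\operatorname{Im}k=\pm\gamma_0$ the inverse is bounded. Conjugating with $e^{\pm\gamma y}$ is then a small perturbation, so its kernel is $O(e^{-\gamma|y-y'|})$. This is the Combes-Thomas argument [16], which also gives $e=O(e^{-\gamma y})$.

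Let $g$ be the inverse Fourier transform along $\operatorname{Im}k=-\gamma_0$. For $x>x'$ we move the contour to the upper line and collect the residue. This gives

$$
g(r,r')=\pm i\,\mathbf 1_{x>x'}\,e(r)e(r')^\dagger+O(e^{-\gamma|r-r'|}).\tag{10}
$$

Let $\psi$ be a polynomially bounded solution on the quadrant, extended by zero to the half-plane. Its Fourier transform converges on the lower line, so $\psi=g\xi$ with $\xi=(H_+-E)\psi$. This source lies within a bounded distance of the other side. By Eq. (10), $\psi$ is a multiple of $e$ plus $O(e^{-\gamma x})$ in the region $x\ge y$. The other half-plane gives the corresponding statement for $y\ge x$. Hence $\psi$ is bounded, and

$$
\psi=c\,e_{\rm in}+c'e_{\rm out}+\rho,\qquad |c|,|c'|\le C\|\psi\|_\infty,\qquad|\rho(r)|\le C\|\psi\|_\infty e^{-\gamma|r|}.\tag{11}
$$

The phases of both modes are referred to the corner cell.

For an eigenstate of the rectangle, $\xi$ lies along the other three sides. The opposite side contributes only $O(Le^{-\gamma L})\|\psi\|_\infty$ to the coefficient of $e$. Using at each point the half-plane of the nearest side, we find

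$$
\psi=\sum_jc_je_j+\rho,\qquad|c_j|\le C\|\psi\|_\infty,\qquad|\rho(r)|\le C\|\psi\|_\infty e^{-\gamma\operatorname{dist}(r,\,\text{corners})}.\tag{12}
$$

Here the phase of $e_j$ is referred to the start of side $j$.

By Eq. (11), the normalised corner-bound states with energies in $J$ decay uniformly, so only finitely many can be orthogonal. Given (A), condition (B) therefore fails at no more than finitely many energies.

When (B) holds, the edge amplitudes control the state. On the quadrant, and on the rectangle for large $L$,

$$
\|\psi\|_\infty\le C\times(\text{largest modulus of an edge amplitude}).\tag{13}
$$

Otherwise there would be solutions with $\|\psi\|_\infty=1$ and amplitudes tending to zero. By Eqs. (11) and (12), their maxima stay within a bounded distance of a corner. A subsequence would converge to a non-zero normalisable state of a quadrant, contradicting (B).

### B. The corner phase

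For two solutions at the same energy, the sum of $\psi_1^\dagger H\psi_2-(H\psi_1)^\dagger\psi_2$ over a square of size $n$ at the corner vanishes. This sum is also, up to a constant phase, the current through the outer boundary of the square. If $c_{1,2}$ and $c'_{1,2}$ are the incoming and outgoing amplitudes, then

$$
c_1^*c_2-c_1'^*c_2'=O(e^{-\gamma n})\,\|\psi_1\|_\infty\|\psi_2\|_\infty.\tag{14}
$$

On the quadrant this gives $|c|=|c'|$. By (B), there is then at most one bounded solution with $c=1$,

$$
\chi_E=e_{\rm in}+e^{i\vartheta(E)}e_{\rm out}+\rho_E.\tag{15}
$$

To see that it exists, note that truncated edge modes are approximate eigenstates, so $J$ lies in the spectrum of the quadrant. For a finite-range self-adjoint lattice Hamiltonian, spectrally almost every energy has a non-zero polynomially bounded solution [17]. Thus $\chi_E$ exists for a dense set of $E\in J$. The uniform bounds (11) and (13) let us pass to pointwise limits, so it exists for every $E\in J$.

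The phase $\vartheta$ is Lipschitz continuous. Let $\xi_{\rm in,out}(E)=(H-E)e_{\rm in,out}$ on the quadrant. These functions are smooth in $E$ and decay exponentially away from the corner. Pairing $(H-E')\chi_{E'}=0$ with $\chi_E$ gives

$$
\langle\chi_E,\xi_{\rm in}(E')\rangle+e^{i\vartheta(E')}\langle\chi_E,\xi_{\rm out}(E')\rangle=(E'-E)\langle\chi_E,\rho_{E'}\rangle.
$$

The current computation behind Eq. (14) shows that $|\langle\chi_E,\xi_{\rm out}(E)\rangle|=1$. Subtracting the case $E'=E$, we obtain $e^{i\vartheta(E')}-e^{i\vartheta(E)}=O(|E'-E|)$.

### C. Quantisation condition

Let $\chi_j$, $\vartheta_j$ and $\rho_j$ belong to the corner at the end of side $j$, and let $l_j=N-1$ or $M-1$ be the length of that side. For large $L$, the round-trip phase

$$
\Omega(E)=\sum_{j=1}^4\big[k_j(E)\,l_j+\vartheta_j(E)\big]\tag{16}
$$

increases with a slope of order $L$. We denote by $E_n$ the root of $\Omega(E)=2\pi n$, and work with energies away from the ends of $J$.

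First, take an eigenstate with $\|\psi\|_\infty=1$. Applying Eq. (14) to $\psi$ and $\chi_j$, in a square of size $\lfloor L/2\rfloor$, gives

$$
c_{j+1}=e^{i(k_jl_j+\vartheta_j)}c_j+O(e^{-\gamma L}),\qquad c_5=c_1.\tag{17}
$$

By Eq. (13) the amplitudes are bounded away from zero. Hence $e^{i\Omega(E)}=1+O(e^{-\gamma L})$, and $E$ is exponentially close to some $E_n$.

Second, take two eigenstates with energies exponentially close to the same $E_n$, and rescale both to $c_1=1$. By Eqs. (12) and (17), both equal the same sum of edge modes up to a remainder of norm $O(1)$. That sum has norm of order $\sqrt L$, so the two states cannot be orthogonal.

Third, set $E=E_n$ and $c_1=1$, and solve Eq. (17) without its error term. Define

$$
\psi_n=\sum_{j=1}^4c_j\big(e_j+e^{ik_jl_j}\rho_j\big).\tag{18}
$$

In the quarter of the rectangle nearest to corner $j$, this differs from the exact solution $c_je^{ik_jl_j}\chi_j$ by $O(e^{-\gamma L})$. Thus $\|(H-E_n)\psi_n\|=O(e^{-\gamma L})$, and there is an eigenvalue that close to $E_n$. By the first two steps, all other eigenvalues are at least a distance of order $1/L$ away. The spectral theorem then shows that $\psi_n$ is exponentially close to an eigenstate.

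**Result 2.** *Assume (A) and (B), and let $J'$ be a compact interval in the interior of $J$. For large $L$, every eigenvalue of the rectangle in $J'$ lies within $e^{-\gamma L}$ of some $E_n$. Every $E_n\in J'$ has exactly one eigenvalue within this distance, counted with multiplicity. The eigenstate is given by Eq. (18) up to an error $O(e^{-\gamma L})$.*

This includes the Hofstadter model of Ref. [1] at rational flux, now with four open sides, in any energy window where (A) holds and away from the finitely many corner levels. For single-link models at regular energies, Result 1 decides (B) and supplies $\vartheta_j$ and $\rho_j$.

## V. Qi-Wu-Zhang model

Let $|\pm x\rangle=(1,\pm1)^T/\sqrt2$ and $|\pm y\rangle=(1,\pm i)^T/\sqrt2$. The anisotropic Qi-Wu-Zhang model [18] is

$$
h=m\sigma_z,\qquad T_1=-a\,|+y\rangle\langle-y|,\qquad T_2=-b\,|-x\rangle\langle+x|,\tag{19}
$$

with $a,b>0$. Its Bloch Hamiltonian is

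$$
a\sin k_x\,\sigma_x+b\sin k_y\,\sigma_y+(m-a\cos k_x-b\cos k_y)\,\sigma_z.
$$

Every row and every column is a Su-Schrieffer-Heeger chain, but the two families use different bases in each cell, and the rectangle does not separate.

We take $U_1=U_2=0$ and the Chern phase $|a-b|<m<a+b$. The phase with negative $m$ follows from $\psi\to(-1)^{x+y}\psi$ and $E\to-E$. The bulk gap is $|E|<\Delta$, with $\Delta=\min(a+b-m,\;m-|a-b|)$. For such $E$ we define $k,q\in(-\pi/2,\pi/2)$ and $\lambda,\mu$ by

$$
E=a\sin k=b\sin q,\qquad b\lambda=m-a\cos k,\qquad a\mu=m-b\cos q.\tag{20}
$$

Since $a^2-(m-b)^2\ge\Delta^2$, we have $a\cos k>|m-b|$, and similarly $b\cos q>|m-a|$. In particular $|\lambda|,|\mu|<1$.

At fixed momentum the half-plane is a Rice-Mele chain. Its only edge state has energy $a\sin k_x$ and exists when $|m-a\cos k_x|<b$ [19]. The momentum $k$ satisfies this inequality and $\pi-k$ does not. Hence (A) holds throughout the gap. Up to positive factors, the modes at the lower left corner are

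$$
e_{\rm in}=|-y\rangle\,\mu^{x-1}e^{-iq(y-1)},\qquad e_{\rm out}=|+x\rangle\,e^{ik(x-1)}\lambda^{y-1}.
$$

### A. Solving for the states

We carry out the factorisation of Sec. III directly on the unit circle. This form also covers the energies that are not regular.

Put $s=m-aX$, $t=m-bY$ and $\kappa=m^2+E^2-a^2-b^2$. Then $D=\kappa-2st$. With $Q_\pm=m\pm iE-az-bw$, direct expansion shows that, on $D=0$,

$$
(s-bw)(s-b/w)=a^2(X^2-\cos^2k),\qquad Q_+Q_-=2(s-bw)(t-az).\tag{21}
$$

On this curve, $K$ has the left null vector $[E+ia(z-z^{-1})/2]\langle+x|+(s-bw)\langle-x|$. Applying it to Eq. (5) gives $F=RG$, with

$$
R=-\frac{1-i}{2}\,\frac{aw}{bz}\,\frac{Q_+}{s-bw},\qquad\frac1R=-\frac{1+i}{2}\,\frac{bz}{aw}\,\frac{Q_-}{t-az}.\tag{22}
$$

The second form follows from the first by Eq. (21).

For $z$ near the unit circle, the root of $D=0$ with $|w|<1$ is

$$
W(z)=\frac{2bs}{2ms-\kappa+\sqrt{(2ms-\kappa)^2-4b^2s^2}}.
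$$

It is a holomorphic function of $X$, real on the circle, and equal to $\lambda$ at $z=e^{\pm ik}$. We define

$$
\Theta(z)=1+\frac ba\,\frac{W-\lambda}{z-e^{ik}},\qquad P(z)=\frac{W(s-b\lambda)}{s-bW}=\frac{b-sW}{a(X+\cos k)}.\tag{23}
$$

The second form of $P$ is regular except possibly at $X=-\cos k$. There $W=b/(m+a\cos k)$, and the first form is regular. So $P$ is holomorphic near the circle and invariant under $z\to1/z$.

We can also write $\Theta=1+\frac12\eta\,(1-e^{-ik}/z)$, where $\eta=b(W-\lambda)/[a(X-\cos k)]$ is real on the circle. There, $\Theta$ is real only where it equals 1, or at $z=-e^{-ik}$, where

$$
\Theta=\frac{(m+a\cos k)^2-b^2}{2a\cos k\,(m+a\cos k)}>0.
$$

Hence the principal logarithm of $\Theta$ is holomorphic near the circle.

Inserting $Q_+=-a(z-e^{ik})\Theta$ in Eq. (22), we obtain

$$
F(z)=(1-i)\frac ab\,e^{ik}\,\frac{\Theta(z)P(z)}{1-ze^{ik}}\,G(W(z)).\tag{24}
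$$

The two forms in Eq. (22) are exchanged by $(a,z,k)\leftrightarrow(b,w,q)$ together with $i\to-i$. If $Z,\tilde\Theta,\tilde P$ are the images of $W,\Theta,P$ under this exchange, then

$$
G(w)=(1+i)\frac ba\,e^{-iq}\,\frac{\tilde\Theta(w)\tilde P(w)}{1-we^{-iq}}\,F(Z(w)).\tag{25}
$$

We now define

$$
\varphi_n=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,e^{-in\theta}\big[\ln\Theta(e^{i\theta})-\ln\Theta(e^{-i\theta})\big],\qquad f(z)=\exp\sum_{n\ge1}\varphi_nz^n.\tag{26}
$$

The $\varphi_n$ decay geometrically, and $\Theta/f$ is invariant under $z\to1/z$ by construction.

For any bounded solution, $(1-ze^{ik})F/f$ is holomorphic in the unit disc. By Eq. (24) it is also holomorphic near the circle and invariant under $z\to1/z$. It therefore extends to the whole sphere and is constant. Up to normalisation,

$$
F(z)=\frac{f(z)}{1-ze^{ik}}.\tag{27}
$$

Equation (25) then fixes $G$, and Eq. (5) gives the state at every site through

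$$
\Psi=-K^{-1}\Big[\frac az\,|+y\rangle\,G(w)+\frac bw\,|-x\rangle\,F(z)\Big].\tag{28}
$$

Because of the pole in Eq. (27), no non-zero solution is normalisable.

The model is invariant under $\psi(x,y)\to\psi(N+1-x,y)^*$ and under $\psi(x,y)\to\sigma_z\psi(N+1-x,M+1-y)$. These maps relate the four corners, so (B) holds at all of them. Section IV B then guarantees that a non-zero bounded solution exists, and it must be the one just found.

### B. The finite lattice

The poles of Eqs. (27) and (25) give the amplitudes of the two modes. Using $\tilde\Theta(e^{iq})=1$, $Z(e^{iq})=\mu$ and $\tilde P(e^{iq})=a(1-\mu^2)/(2b\cos q)$, we find

$$
A_{\rm out}=f(e^{-ik}),\qquad A_{\rm in}=\frac{(1+i)\,e^{-iq}(1-\mu^2)\,f(\mu)}{2\cos q\,(1-\mu e^{ik})}.\tag{29}
$$

The corner phase is therefore $\vartheta=\delta-\pi/4$, with

$$
\boxed{\;\delta(E)=q+\arg(1-\mu e^{ik})+\operatorname{Im}\sum_{n\ge1}\varphi_n\big(e^{-ink}-\mu^n\big).\;}\tag{30}
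$$

On the right and top sides we use the spinors $|+y\rangle$ and $|-x\rangle$. The first symmetry above conjugates the amplitudes and interchanges incoming with outgoing modes, while the second preserves both. All four corners thus have the same phase, and Eq. (16) gives

$$
\boxed{\;(N-1)\,k(E)+(M-1)\,q(E)+2\delta(E)=\pi\big(n+\tfrac12\big).\;}\tag{31}
$$

**Result 3.** *Throughout the Chern phase, and at every energy in the gap, the quadrant has no normalisable state and, up to normalisation, exactly one bounded state, given by Eqs. (25)–(28). In any compact subinterval of the gap, the levels of a large $N\times M$ lattice are simple and are given by Eq. (31), with none missing. The eigenstates are given by Eq. (18). Both hold up to errors $O(e^{-\gamma L})$.*

### C. The centre of the gap

At $E=0$ we have $Q_+=Q_-$, and Eq. (21) gives

$$
\frac{\Theta(z)^2}{\Theta(1/z)^2}=\frac1{z^2}\,\frac{t-az}{t-a/z}.
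$$

On the curve, $2s(t-az)=(m-az)^2-b^2$. Factorising this quadratic, we obtain

$$
f(z)=\left[\frac{1-az/(m+b)}{1-(m-b)z/a}\right]^{1/2}.\tag{32}
$$

Unless $m^2=a^2+b^2$, this function has branch points, so the state is not a finite sum of Bloch waves. As a check, Eqs. (29) and (32) give $|A_{\rm out}/A_{\rm in}|^2=a(m+b-a)/[b(m+a-b)]$. This equals $b(1-\lambda^2)/[a(1-\mu^2)]$, as current conservation requires.

The phase $\delta$ is odd in $E$, because $\varphi_n(-E)=\varphi_n(E)^*$. We evaluate its slope at the standard point $a=b=m=1$. There $k=q=E+O(E^3)$ and $\mu=O(E^2)$, while $\eta$ is even in $E$. Differentiating Eq. (30), and using $\int_0^\pi\sin n\theta\cot(\theta/2)\,d\theta=\pi$, gives

$$
\delta'(0)=1-\frac{f'(1)}{f(1)}+\Big\langle\cot\frac\theta2\;\operatorname{Im}\frac{\eta}{2z\Theta}\Big\rangle.
$$

Here $z=e^{i\theta}$, the brackets denote the average over $0<\theta<\pi$, and everything is evaluated at $E=0$.

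By Eq. (32), $f'(1)/f(1)=-1/2$. With $\omega=\sqrt{5-4\cos\theta}$ we have $W=(\omega-1)/(\omega+1)$ and $\eta=-4/(\omega+1)^2$. The function being averaged becomes

$$
\frac12+\frac2{\omega+1}-\frac{\omega^2+3}{4\omega}.
$$

Writing $2/(\omega+1)=(\omega-1)/[4\sin^2(\theta/2)]$ and integrating by parts gives $\langle2/(\omega+1)\rangle=\langle(9-\omega^2)/(4\omega)\rangle$. The remaining averages are $\langle1/\omega\rangle=\mathbf K/\pi$ and $\langle\omega\rangle=(8\mathbf E-3\mathbf K)/\pi$, where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $1/2$.

Hence $\delta'(0)=2+(3\mathbf K-4\mathbf E)/\pi$. For fixed $n$, Eq. (31) gives

$$
E_n=\frac{\pi(n+\frac12)}{N+M+\ell}+O(L^{-3}),\qquad\ell=2+\frac{6\mathbf K-8\mathbf E}{\pi}\approx1.483.\tag{33}
$$

Adding up the lengths of the sides would give $\ell=-2$. Each corner therefore lengthens the path of the edge mode by $\delta'(0)\approx1.741$ lattice spacings.

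## VI. Conclusions

In this paper, we have extended the exact treatment of topological boundary states from chains and separable strips to non-separable lattices with corners. For single-link models, the quadrant reduces to one scalar equation, whose solution gives the in-gap edge states, the bound states and the Green's function. For any lattice with one chiral channel, the corner solutions determine the in-gap states of a finite rectangle, away from finitely many corner levels. For the Qi-Wu-Zhang model, both steps are explicit across the whole gap.

The corner solutions are exact, whereas the rectangle spectrum carries an exponentially small error. We have not obtained the states of the rectangle that lie inside the bulk bands. The Hofstadter model is covered by Result 2 but is not single-link, so its corner phases are not given in closed form here. Explicit phases for hopping matrices of higher rank, and edges with several channels, are the natural next problems.
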